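\documentclass[1p]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newproof{pf}{Proof}

\begin{document}
\title{The Standard $(2,2)$-Conjecture holds for graphs with minimum degree at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Standard $(2,2)$-Conjecture says that a graph with no isolated edge and no isolated triangle decomposes into two subgraphs, each having an edge weighting with $1$ and $2$ in which neighbours get different sums. Przyby{\l}o confirmed it for graphs with minimum degree $\delta\geq 10^6$. We prove it for $\delta\geq 6$. We also show that every graph, whatever its degrees, decomposes into one subgraph with such a weighting and one bipartite subgraph. The proofs use maximum cuts, the Combinatorial Nullstellensatz and a lemma from zonotopal algebra.
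\end{abstract}

\maketitle

\section{Introduction}

Suppose that the edges of a finite simple graph carry weights. The \emph{sum} of a vertex is the total weight of the edges incident with it. An edge is \emph{proper} if its ends have different sums, and the weighting is proper if all edges are. The 1--2--3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT} predicted that weights $1,2,3$ suffice for a proper weighting of any graph without isolated edges. It was proved by Keusch~\cite{Keusch}. Its relative for total weightings, the 1--2 Conjecture, was then settled by Deng and Qiu~\cite{DengQiu}, and a proof of its list version has recently appeared in~\cite{Koutsoutis}.

A graph with a proper weighting by $1$ and $2$ alone is called \emph{$\{1,2\}$-weight colourable}. Many graphs lack this property, for instance odd cycles and $K_n$ for $n\geq 2$, and recognizing it is NP-complete~\cite{DudekWajc}. The bipartite graphs which have it were characterized by Thomassen, Wu and Zhang~\cite{TWZ}. Baudon et al.~\cite{8Authors} proposed that two weights should be enough once the edge set may be split in two. This is their \emph{Standard $(2,2)$-Conjecture}.

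\begin{conjecture}\label{Conj}
If no component of a graph $G$ is $K_2$ or $K_3$, then $G$ can be decomposed into two $\{1,2\}$-weight colourable subgraphs.
\end{conjecture}

They verified it for several classes, including bipartite graphs and subcubic graphs. Przyby{\l}o~\cite{Przybylo} proved it for all graphs with minimum degree $\delta\geq 10^6$, by means of the Lov\'asz Local Lemma and degree-constrained subgraphs. As far as we know, this has remained the best bound on the minimum degree. The results of~\cite{DengQiu,Keusch,Koutsoutis} do not yield the conjecture, as they use a third edge weight or weights on the vertices.

In this paper we lower the bound from $10^6$ to $6$, see Theorem~\ref{Main}. Our main lemma also implies that every graph decomposes into a $\{1,2\}$-weight colourable subgraph and a bipartite one, see Corollary~\ref{Bip}. We do not settle Conjecture~\ref{Conj} for graphs with vertices of degree at most $5$.

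From Keusch~\cite{Keusch} we borrow the idea of setting aside an independent set, taking a maximum cut of the rest, and using the cut edges to resolve the conflicts inside its sides. The polynomial method was brought to this area by Bartnicki, Grytczuk and Niwczyk~\cite{BGN}, and inner products of polynomials were used to find nonzero coefficients by Cao~\cite{Cao} and Zhu~\cite{Zhu}.

\section{Basic Tools}

From now on all weights are $1$ or $2$. Note that a pendant edge which is not isolated is proper in every weighting. The next fact is folklore.

\begin{observation}\label{Parity}
Let $F$ be a connected graph and let $O\subseteq V(F)$. There is a weighting of $F$ in which exactly the vertices of $O$ have odd sums if and only if $|O|$ is even.
\end{observation}
\begin{pf}
The total of all sums is even. Conversely, start with all weights equal to $2$, pair up the vertices of $O$, and for each pair interchange the weights $1$ and $2$ along a path joining it.
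\qed
\end{pf}

We use the following special case of Alon's theorem~\cite{Alon}.

\begin{theorem}[\textbf{Combinatorial Nullstellensatz}]\label{CN}
If a real polynomial in $x_1,\ldots,x_n$ has degree $n$ and a nonzero coefficient at $x_1\cdots x_n$, then it is nonzero at some point of $\{0,1\}^n$.
\end{theorem}

A simple graph is an \emph{odd multi-cactus} if it is $K_2$ or can be built as follows. Begin with a cycle of length $2$ modulo $4$ whose edges are alternately red and green. Then repeatedly add a new cycle of this kind, identifying one of its green edges with a green edge of the current graph. The next theorem is from~\cite{TWZ}; see~\cite{MS} for a generalization.

\begin{theorem}[\textbf{Thomassen, Wu, Zhang}]\label{TWZth}
A connected bipartite graph is $\{1,2\}$-weight colourable if and only if it is not an odd multi-cactus.
\end{theorem}

An odd multi-cactus $M\neq K_2$ is $2$-connected and has even order. If it is not a cycle, then the last cycle added consists of an edge $x_0x_m$ and a path $x_0x_1\ldots x_m$, $m\geq 5$, whose inner vertices have degree $2$ in $M$. We call this path, read in either direction, an \emph{ear}. Deleting its inner vertices leaves a $2$-connected graph. We show that removing one edge of an ear makes $M$ easy to weight.

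\begin{lemma}\label{Ear}
Let $x_0\ldots x_m$ be an ear of an odd multi-cactus $M$, and let $f:V(M)\to\{0,1,2,\ldots\}$ satisfy $f(x_1)\leq 2$. Then $M-x_1x_2$ has a weighting $w$ which is proper when $f(v)$ is added to the sum of every vertex $v$. Moreover, either one of $w(x_0x_1)$ and $w(x_2x_3)$ may be prescribed.
\end{lemma}
\begin{pf}
All sums below include $f$. Choose $w(x_3x_4)\neq f(x_2)-f(x_3)$, which makes $x_2x_3$ proper. The graph $J=M-\{x_1,x_2,x_3\}$ is connected and has odd order. A choice of $w(x_2x_3)$ fixes the parity of the sum of $x_3$. We demand this parity from the vertices of $J$ on the same side of $M$ as $x_3$, and the opposite parity from the other vertices of $J$. By Observation~\ref{Parity}, the edges of $J$ can be weighted to meet these demands for exactly one value of $w(x_0x_1)$. Changing $w(x_2x_3)$ reverses an odd number of demands, and so changes this value. Hence either of the two weights may be prescribed.

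Now only $x_0x_1$ may be improper. As $f(x_1)\leq 2$, this requires $x_0$ to have exactly two other edges, both of weight $1$. In that case take a cycle through $x_0$ avoiding the inner vertices of the ear, and interchange the weights $1$ and $2$ on it. All parities are preserved, and the sum of $x_0$ grows by $2$.
\qed
\end{pf}

Our last tool is the graphic case of a theorem on semi-external zonotopal spaces due to Lenz~\cite{Lenz}, which extends results of Ardila and Postnikov~\cite{AP} and of Holtz, Ron and Xu~\cite{HRX}. We include the deletion--contraction proof in the form we need.

Let $V$ be a finite set and let $P$ be a real polynomial in variables $y_v$, $v\in V$. Given a partition $\pi$ of $V$, introduce a variable $\xi_A$ for every part $A$, and replace $y_v$ by $y_v+\xi_A$ for all $v\in A$. Let $\deg_\pi P$ be the total degree of the result in the new variables, with $\deg_\pi 0=-\infty$. This degree is additive on products.

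Let $K$ be the edge set of a loopless multigraph on $V$. We write $e_K(\pi)$ for the number of its edges joining different parts of $\pi$, and $\pi(K)$ for the partition of $V$ into the components of $(V,K)$. Fix an orientation of each edge, and set $\ell_K=\prod_{uv\in K}(y_u-y_v)$. Then $\deg_\pi\ell_K=e_K(\pi)$.

\begin{lemma}\label{Span}
Let $\mathcal{J}$ be a family of partitions of $V$ closed under merging parts. Suppose that for every partition $\pi$ of $V$,
\begin{equation}\label{DegBound}
\deg_\pi P\leq e_K(\pi),\quad\text{with strict inequality if }\pi\notin\mathcal{J}.
\end{equation}
Then $P$ is a linear combination of the products $\ell_W$ with $W\subseteq K$ and $\pi(K\setminus W)\in\mathcal{J}$.
\end{lemma}
\begin{pf}
Call such products \emph{admissible}. Each of them satisfies~(\ref{DegBound}): if $e_W(\pi)=e_K(\pi)$, then $\pi(K\setminus W)$ refines $\pi$, and so $\pi\in\mathcal{J}$.

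We use induction on $|K|$. If $K=\emptyset$, then~(\ref{DegBound}) for the partition into singletons shows that $P$ is constant, and that $P=0$ unless this partition is in $\mathcal{J}$.

Otherwise take $e=uv\in K$. The polynomial obtained from $P$ by identifying $y_u$ with $y_v$ satisfies~(\ref{DegBound}) for the contraction $K/e$, with loops deleted, and for the family of those members of $\mathcal{J}$ which keep $u$ and $v$ together. By induction, some linear combination $P_1$ of admissible products agrees with $P$ whenever $y_u=y_v$. Thus $P-P_1=(y_u-y_v)P_2$ for a polynomial $P_2$. Since $P-P_1$ satisfies~(\ref{DegBound}) for $K$, additivity shows that $P_2$ satisfies~(\ref{DegBound}) for $K\setminus\{e\}$. By induction again, $(y_u-y_v)P_2$ is a linear combination of admissible products.
\qed
\end{pf}

\section{General Idea of Proof}

We shall prove the following.

\begin{theorem}\label{Main}
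Every graph with minimum degree $\delta\geq 6$ can be decomposed into two $\{1,2\}$-weight colourable subgraphs.
\end{theorem}

Call the two subgraphs $G_1$ and $G_2$. In $G_1$ we intend to make the sums odd on one side of a maximum cut and even on the other. Then only the \emph{uncut} edges, those inside the sides, can be improper. A cut edge may be either put in $G_1$ with weight $2$ or left to $G_2$, with no effect on parities. Our main lemma says that such choices can make all uncut edges proper, while a connected spanning subgraph stays available for setting the parities. It also allows for one additional vertex.

\begin{lemma}\label{Switch}
Let $(S,T)$ be a maximum cut of a connected graph $F$. Let $z$ be a new vertex, joined to $S$ by a set $Z$ of $k\geq 0$ edges, and let $t_1,\ldots,t_k\in T$, not necessarily distinct. Then there is a set $W$ of cut edges of $F$ such that:
\begin{itemize}
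\item[(i)] $F-W$ is connected;
\item[(ii)] every vertex incident in $F$ with more cut edges than uncut edges is incident with a cut edge outside $W$;
\item[(iii)] for every $f:V(F)\cup\{z\}\to\mathbb{Z}$ and all integers $c_1,\ldots,c_k$, there is $X\subseteq W\cup Z$ such that $\sigma(v)=f(v)+2d_X(v)$ satisfies $\sigma(u)\neq\sigma(v)$ for every uncut edge $uv$ of $F$, and $\sigma(z)+c_i\neq\sigma(t_i)$ for every $i$.
\end{itemize}
Here $d_X(v)$ is the number of edges of $X$ incident with $v$.
\end{lemma}
\begin{pf}
Let $K$ and $H$ be the sets of cut and uncut edges of $F$. For $A\subseteq V(F)$, let $g(A)$ be the number of edges of $K$ leaving $A$ minus the number of edges of $H$ leaving $A$. Moving every vertex of $A$ to the other side does not enlarge the cut, so $g(A)\geq 0$. Let $\mathcal{J}$ consist of the partitions $\pi$ of $V(F)$ such that $H$ becomes connected when each part is contracted to a vertex, and $g(\{v\})=0$ for each singleton part $\{v\}$. This family is closed under merging parts.

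We check~(\ref{DegBound}) for $P=\ell_H$. For every partition $\pi$,
$$2\left(e_K(\pi)-e_H(\pi)\right)=\sum_{A\in\pi}g(A)\geq 0.$$
Suppose equality holds, so that $g(A)=0$ for all parts. For distinct parts $A,B$, let $e_K(A,B)$ and $e_H(A,B)$ count the edges between them. Then
$$0\leq g(A\cup B)=2\left(e_H(A,B)-e_K(A,B)\right).$$
As $e_K(\pi)=e_H(\pi)$, it follows that $e_H(A,B)=e_K(A,B)$ for all pairs of parts. Since $F$ is connected, $\pi\in\mathcal{J}$, as required. By Lemma~\ref{Span}, $\ell_H$ is thus a linear combination of products $\ell_W$ in which $W\subseteq K$ satisfies (i) and (ii). By homogeneity we may assume that $|W|=|H|$ in each of them.

Consider the inner product on real polynomials in which distinct monomials are orthogonal and $\prod y_v^{a_v}$ has squared norm $\prod a_v!$. Equivalently, $\langle P_1,P_2\rangle$ is the constant term of $P_1(\partial/\partial y)P_2$. Orient the edges of $K\cup Z$ towards $S$, and put
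$$\widetilde P=\ell_H\prod_{i=1}^k(y_z-y_{t_i}).$$
The polynomial $\ell_H$ is homogeneous in the variables of $S$ and also in those of $T$. Every monomial of $\ell_H\ell_Z$ has the same degree as $\ell_H$ in the variables of $T$, and every monomial of $\widetilde P$ has the same degree as $\ell_H$ in the variables of $S$. A monomial common to both therefore comes from the term $\ell_Hy_z^k$ in each, and
$$\langle \ell_H\ell_Z,\widetilde P\rangle=\langle \ell_Hy_z^k,\ell_Hy_z^k\rangle>0.$$
Hence $\langle\ell_{W\cup Z},\widetilde P\rangle\neq 0$ for one of the sets $W$ above.

Take a variable $x_e$ for each $e\in W\cup Z$, and let $L_v$ be the sum of the $x_e$ with $e$ incident with $v$. In $\widetilde P$ substitute $y_v=-L_v$ for $v\in S$ and $y_v=L_v$ otherwise. By the chain rule, the coefficient of $\prod x_e$ in the result is $\langle\ell_{W\cup Z},\widetilde P\rangle$. Up to a nonzero factor, this result is the part of highest degree of
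$$\prod_{uv\in H}\bigl(f(u)+2L_u-f(v)-2L_v\bigr)\prod_{i=1}^k\bigl(f(z)+2L_z+c_i-f(t_i)-2L_{t_i}\bigr).$$
So (iii) follows from Theorem~\ref{CN}.
\qed
\end{pf}

The simplest use of the lemma needs no assumption on degrees.

\begin{corollary}\label{Bip}
Every graph can be decomposed into a $\{1,2\}$-weight colourable subgraph and a bipartite subgraph.
\end{corollary}
\begin{pf}
We may assume that the graph $G$ is connected. Let $F=G$ if its order is odd, and otherwise let $F=G-v$, where $v$ is not a cut vertex. Name the sides of a maximum cut $(S,T)$ of $F$ so that $|S|$ is even, and apply Lemma~\ref{Switch} with $k=0$. Put $F-W$ in $G_1$, weighted so that exactly the vertices of $S$ have odd sums. If $v$ exists, add its edges to $S$, with weight $2$. Finally add, with weight $2$, a set $X$ given by (iii), where $f$ records the current sums. This weighting is proper, and every unused edge has exactly one end in $T$.
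\qed
\end{pf}

By Theorem~\ref{TWZth}, the remaining obstacle is that some components of $G_2$ may be odd multi-cacti. To deal with them we make the following additions.
\begin{itemize}
\item We set aside a maximum independent set $R$, and give almost all of its vertices degree at least $3$ in $G_2$.
\item We destroy an odd multi-cactus by moving some of its edges to $G_1$. A vertex whose sum must not change makes up for this by passing an edge to $R$ from $G_1$ to $G_2$. Though $G_2$ may then cease to be bipartite, Lemma~\ref{Ear} lets us weight it.
\item In each component of $G-R$ one vertex, the root, is allowed a sum of either parity, so that Observation~\ref{Parity} always applies.
\end{itemize}

\section{Proof of Theorem~\ref{Main}}

\subsection{Partition of the Vertices}

Let $G$ have minimum degree at least $6$, and let $R$ be an independent set of maximum size. Then
\begin{equation}\label{Hall}
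|N(I)\cap R|\geq |I|\quad\text{for every independent set } I\subseteq V(G)\setminus R,
\end{equation}
as otherwise $(R\setminus N(I))\cup I$ would be a larger one. In particular, each vertex outside $R$ has a neighbour in $R$. We call it \emph{private} if it has exactly one. By~(\ref{Hall}), two private neighbours of the same vertex of $R$ are adjacent.

In each component $Q$ of $G-R$ we choose a \emph{root} $z$, which is not a cut vertex of $Q$. If some non-cut vertex of $Q$ is not private, we choose such a vertex. Otherwise we fix an end-block $B$ of $Q$ (that is $Q$ itself if $Q$ has no cut vertex). If $B$ is bipartite, $z$ is any non-cut vertex of $Q$ in $B$. If $B$ is not bipartite, a maximum cut of $Q$ leaves some edge of $B$ uncut, and $z$ is an end of this edge which is not a cut vertex of $Q$.

Take a maximum cut $(S_Q,T_Q)$ of $Q-z$, named so that $z$ has at least as many neighbours in $S_Q$ as in $T_Q$. We note that
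\begin{equation}\label{PrivateRoot}
\text{if $z$ is private and has no neighbour in $T_Q$, then $B$ is bipartite.}
\end{equation}
Indeed, if $B$ is not bipartite, then $(S_Q,T_Q)$ has fewer uncut edges than any cut of $Q$, so adding $z$ to $T_Q$ must create one.

Let $S$ and $T$ be the unions of all the sets $S_Q$ and $T_Q$, respectively, and let $Y$ consist of $T$ and all the roots. A root is \emph{light} if it has at most one neighbour in $T$, and \emph{heavy} otherwise. Let $R_1$ be the set of the vertices of $R$ which have at least three neighbours in $Y$ or are adjacent to a light root, and let $R_2=R\setminus R_1$. Finally, set
$$Y^*=\{v\in Y: v \text{ has a neighbour in $Y$ and no neighbour in $R_1$}\}.$$
Note that $Y^*$ contains no light root.

\subsection{Initial Decomposition}\label{Initial}

We now define $G_1$ and $G_2$ together with a weighting of $G_1$, whose sums we denote by $\sigma$. We begin with the edges incident with $R$.
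\begin{itemize}
\item[($1^\circ$)] The edges between $R_1$ and $Y$ and those between $R_2$ and $S$ go to $G_2$. The edges between $R_1$ and $S$ and those between $R_2$ and $Y$ go to $G_1$, for now with weight $2$.
\item[($2^\circ$)] Let $r\in R_2$ have two neighbours in $Y$. If one of them is outside $Y^*$, we lower to $1$ the weight of the edge from $r$ to one such neighbour. If both are in $Y^*$, we lower the edge to one which is not private, provided there is one.
\item[($3^\circ$)] If all edges from a vertex $q\in Y^*$ to $R$ have been lowered, we call $q$ \emph{special} and restore weight $2$ on one of these edges.
\end{itemize}
Thus every vertex of $Y^*$ has an edge of weight $2$ to $R_2$. Call a vertex of $R_2$ \emph{risky} if it has two edges of weight $2$ in $G_1$. Both its neighbours in $Y$ are then in $Y^*$.

Next consider a component $Q$ of $G-R$ with root $z$ and at least two vertices. Let $p$ be $|S_Q|$ plus the number of edges of weight $1$ between $R$ and $T_Q$.
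\begin{itemize}
\item[($4^\circ$)] All edges from $z$ to $T_Q$ go to $G_1$ with weight $2$, except that one of them gets weight $1$ if $p$ is odd. If $p$ is odd and there is no such edge, we put in $G_1$ one edge $zu$ with $u\in S_Q$, give it weight $1$ and call it a \emph{link}. If $z$ is private, we take for $u$ a non-cut vertex of $Q$; this is possible as $z$ has at least five neighbours in $B$.
\item[($5^\circ$)] Suppose that $z$ has a neighbour in $T_Q$ and that its current sum is even. If $z$ is heavy, with $k$ neighbours in $T_Q$, let $Z$ consist of $k$ edges from $z$ to $S_Q$, and require $\sigma(z)\neq\sigma(t)$ for each of these neighbours $t$. If $z$ is light and has at most two neighbours in $R$, let $Z$ consist of two edges from $z$ to $S_Q$, and require $\sigma(t)\notin\{\sigma(z),\sigma(z)+2\}$ for its only neighbour $t\in T_Q$. In all other cases let $Z=\emptyset$ and make no requirement.
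\item[($6^\circ$)] Apply Lemma~\ref{Switch} to $Q-z$, $Z$ and these requirements to get a set $W$. If $Z=\emptyset$, discard from $W$ all edges sharing no end with an uncut edge of $Q-z$; this preserves (i)--(iii). Put $Q-z-W$ in $G_1$, and weight it so that $\sigma$ is odd on $S_Q$ and even on $T_Q$. This is possible by (i), ($4^\circ$) and Observation~\ref{Parity}.
\item[($7^\circ$)] Add to $G_1$, with weight $2$, a set $X\subseteq W\cup Z$ given by (iii), where $f$ records the current sums. All remaining edges of $Q$ go to $G_2$. If the link is now an isolated edge of $G_1$, move it to $G_2$ as well.
\end{itemize}

The sums are even on $T\cup R_1$, and odd on the vertices of $S$ not isolated in $G_1$. The graph $G_2$ is bipartite, with sides $S\cup R_1$ and $Y\cup R_2$. A light root has at most three edges in $G_1$. Therefore:
\begin{equation}\label{Degrees}
\begin{array}{c}
\text{in $G_2$, light roots and vertices of $R_2$ have degree at least $3$,}\\
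\text{and each vertex of $R_1$ has degree at least $3$ or is adjacent to a light root.}
\end{array}
\end{equation}

\begin{lemma}\label{Props}
The weighting of $G_1$ has the following properties.
\begin{itemize}
\item[(a)] Every edge not incident with a risky vertex is proper.
\item[(b)] If $v\in Y^*$ and $\sigma(v)=4$, then $v$ is private and all its edges to $Y$ have weight $1$.
\item[(c)] Every light root $z$ has $\sigma(z)\leq 6$. Moreover, either no neighbour of $z$ in $G_1$ has sum $\sigma(z)+2$, or $z$ has exactly one edge in $G_1$ and at least $\sigma(z)+1$ neighbours in $R$.
\end{itemize}
\end{lemma}
\begin{pf}
Every $t\in T_Q$ has an edge of $Q-z$ in $G_1$. This follows from (i), because if $Q-z$ has only one vertex, that vertex lies in $S_Q$. Also, the edges from a heavy root to $T$ weigh at least $3$ in total.

(a) The edges between $S$ and $T\cup R_1$, and those taken from the sets $Z$, are proper by parity. The edges inside $S$ and inside $T$ are proper by (iii). An edge from a root to $T$ is proper by parity, or by ($5^\circ$), or because it is pendant and not isolated. The last reason also covers links and the vertices of $R_2$ with one edge in $G_1$. A vertex of $R_2$ with edges of weights $1$ and $2$ has sum $3$. Its neighbours in $G_1$ are vertices of $T$, with even sums, or heavy roots, with sums at least $4$.

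(b) The vertex $v$ has an edge of weight $2$ to $R$, so its other edges in $G_1$ weigh $2$ in total. Hence it is not a heavy root, and $v\in T_Q$ for some $Q$. All its edges to $Y\cup R$ are in $G_1$. Suppose that only one edge of $Q$ at $v$ is in $G_1$. This must be its only edge to $Y$, so by (ii) $v$ has at most one neighbour in $S_Q$. But then $v$ has at least four neighbours in $R$, a contradiction. So $v$ has two edges of $Q$ in $G_1$, both of weight $1$, and no second edge to $R$.

(c) The bound holds as $z$ has at most three edges in $G_1$. If $z$ has an edge of weight $1$ to $T$, the first alternative holds by parity. If it has an edge of weight $2$ to $T$, then either $Z\neq\emptyset$ and the first alternative holds by ($5^\circ$) and parity, or $\sigma(z)=2$ and $z$ has at least three neighbours in $R$. It remains to consider a root with a link $zu$, for which $\sigma(z)=1$. If $z$ is not private, the second alternative holds.

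Suppose $z$ is private. By~(\ref{PrivateRoot}), $B$ is bipartite, and so a maximum cut of $Q-z$ cuts all edges of $B-z$. All non-cut vertices of $Q$ are private, by the choice of $z$. Hence $u$ has at least five neighbours in $B$, at least three of which are non-cut vertices of $Q$ other than $z$. By ($6^\circ$) the edges from $u$ to these are outside $W$, and thus in $G_1$. So $\sigma(u)\geq 4$, and the first alternative holds.
\qed
\end{pf}

\subsection{Bad Components}\label{Bad}

Call a component $M$ of $G_2$ \emph{bad} if it is an odd multi-cactus. We divide the bad components into four types:
\begin{itemize}
\item[(A)] $M$ contains a vertex of $R$ of degree at most $2$;
\item[(B)] $M$ is $K_2$ or a cycle, avoids $R$, and no edge of $M$ has ends with equal values of $\sigma$;
\item[(C)] $M$ is $K_2$ or a cycle, avoids $R$, and some edge of $M$ has ends with equal values of $\sigma$;
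\item[(D)] $M$ has an ear and is not of type (A).
\end{itemize}

Let $v\in S\cup Y$ have no neighbour from $R$ in $G_2$, and suppose we raise $\sigma(v)$ by $2$ by moving edges to $G_1$. To \emph{compensate} $v$ means the following. If $v\in S\cup Y^*$, then $v$ has an edge $vr$ of weight $2$ in $G_1$ with $r\in R$. We move it to $G_2$, which restores $\sigma(v)$, and we call it a \emph{new edge}, \emph{sent} by $v$ and \emph{received} by $r$. If $v\in Y\setminus Y^*$, we do nothing. In this case $v$ has no neighbour in $R_1\cup Y$, so $v\in T$, and its neighbours in $G_1$ are vertices of $S$ or non-risky vertices of $R_2$. Its edges thus stay proper, as in the proof of Lemma~\ref{Props}(a).

We first treat all components of types (B), (C) and (D).

\smallskip
\emph{Type (B).} Move all edges of $M$ to $G_1$, with weight $2$ if $M=K_2$ and with weight $1$ if $M$ is a cycle. Compensate every vertex of $M$.

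\emph{Type (C).} Choose an edge $uv$ of $M$ with $u\in S$, $v\in Y$ and $\sigma(u)=\sigma(v)$.

\emph{Type (D).} Take an ear $x_0\ldots x_m$. As $x_0x_m$ is an edge, we may assume that $x_0\notin R$. The vertices $x_1,x_2,x_3$ have degree $2$, so they are not in $R$ either. Choose the edge $uv=x_1x_2$, named so that $u\in S$ and $v\in Y$.

\smallskip
In types (C) and (D), neither $u$ nor $v$ has a neighbour from $R$ in $G_2$. We move $uv$ to $G_1$ with weight $2$ and compensate $u$. We compensate $v$ too, unless $u$ and $v$ had equal sums. In that exceptional case $v$ is a heavy root with an odd sum. Its new sum is odd, is at least $5$, and differs from $\sigma(u)$. Its other neighbours in $G_1$ lie in $T$, with even sums, or in $R_2$, with sums at most $4$. So all its edges are proper.

Every edge moved to $G_1$ is proper, by parity or by the choices just made. A vertex of $R_1$ which receives new edges keeps an even sum, and a vertex of $R_2$ which does so is left with at most one edge in $G_1$. Hence Lemma~\ref{Props}(a) still holds. The only vertices outside $R$ whose sums have changed are vertices of $T$ without neighbours in $Y$, and heavy roots with odd sums. So (b) and (c) still hold as well.

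\smallskip
\emph{Type (A).} If some vertex of $M$ has received a new edge, we leave $M$ as it is. Otherwise let $r\in R$ have degree at most $2$ in $M$. By~(\ref{Degrees}), $r\in R_1$, and $r$ is adjacent to a light root $z$, of degree at least $3$ in $M$. So $M$ is $2$-connected and $r$ has degree $2$. All other edges at $r$ are in $G_1$ with weight $2$, whence $\sigma(r)\geq 8$. We move some edges from $z$ to $R$ into $G_1$, with weight $2$, by the first applicable rule below.
\begin{itemize}
\item If no neighbour of $z$ in $G_1$ has sum $\sigma(z)+2$, move $zr$.
\item Otherwise, by Lemma~\ref{Props}(c), $z$ has just one neighbour in $G_1$, and its sum is $\sigma(z)+2$. If $z$ has a neighbour $r'\in R\setminus\{r\}$ with $\sigma(r')\neq\sigma(z)+2$, move $zr$ and $zr'$.
\item Otherwise, as the sums on $R_1$ are even, Lemma~\ref{Props}(c) shows that $\sigma(z)=2$ and that $z$ has two neighbours $r',r''\in R\setminus\{r\}$ with sum $4$. Move $zr$, $zr'$ and $zr''$.
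\end{itemize}
In each case the new sum of $z$ is at most $8$, that of $r$ is at least $10$, and all edges at $z$ are proper. The other edges at $r,r',r''$ in $G_1$ lead to $S$ and stay proper by parity. Since $M-z$ is connected and $z$ keeps at least two edges in $M$, what is left of $M$ is connected. It has $r$ as a leaf and is not $K_2$, so it is not an odd multi-cactus.

The decomposition of $G$ into $G_1$ and $G_2$ is now final.

\subsection{The $\{1,2\}$-weighting of $G_1$}

By Lemma~\ref{Props}(a), any improper edge of $G_1$ has the form $rt$, where $r$ is risky, $t\in Y^*$ and $\sigma(t)=4$. By (b), $t$ is private. Let $q\in Y^*$ be the other neighbour of $r$ in $Y$. We remove the conflict without changing any sum outside $R_2$.

Suppose first that $tq$ is an edge. By (b) its weight is $1$. Change the weights of $rt$, $rq$, $tq$ from $2,2,1$ to $1,1,2$. Then $r$ has sum $2$, less than the unchanged sums of $t$ and $q$.

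Suppose now that $tq$ is not an edge. Then $q$ is not private. So $rq$ was lowered in ($2^\circ$) and restored in ($3^\circ$), and $q$ is special. Let $r_1,\ldots,r_k$ be all the neighbours of $q$ in $R$. The edges $qr_i$ other than $qr$ are in $G_1$ with weight $1$. By ($2^\circ$), each $r_i$ has in $G$ a second neighbour $t_i\in Y^*$, and $r_it_i$ was not lowered.

We claim that for some $i$ either $\sigma(t_i)\neq 4$ or $t_iq$ is an edge. If all the $t_i$ have sum $4$, then they are private by (b), hence distinct. They are also pairwise non-adjacent, since the edges inside $Y$ are proper edges of $G_1$. The $k+1$ vertices $q,t_1,\ldots,t_k$ then have only $k$ neighbours in $R$, so by~(\ref{Hall}) some $t_iq$ is an edge. This proves the claim.

For such an $i$ we have $r_i\neq r$. Interchange the weights of $qr$ and $qr_i$. Now $r$ has sum $3$, so its edges are proper. If $r_it_i$ has been moved to $G_2$, then $qr_i$ is pendant and proper. Otherwise $r_i$ has sum $4$, while $\sigma(q)\neq 4$ by (b). If moreover $\sigma(t_i)=4$, then $t_iq$ is an edge, and we reweight the triangle $r_it_iq$ as in the first case.

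Different conflicts are repaired on disjoint sets of edges, since a private vertex has one neighbour in $R$, a special vertex has one restored edge, and a vertex of $R_2$ has at most one special neighbour. We thus obtain a proper weighting of $G_1$.

\subsection{The $\{1,2\}$-weighting of $G_2$}

By a \emph{piece} we mean what is left, after Section~\ref{Bad}, of a component of the initial graph $G_2$. The final graph $G_2$ consists of the pieces and the new edges. Pieces of type (B) have no edges, and pieces of types (B) and (C) contain no vertices of $R$.

Consider first a piece $C$ which comes from a component that was not bad or was of type (A). For each new edge received by a vertex $r$ of $C$, attach a pendant edge at $r$. The resulting connected bipartite graph is not an odd multi-cactus. Indeed, if nothing was attached we know this already. Otherwise the graph has a leaf and, by~(\ref{Degrees}), at least two edges. Weight it properly by Theorem~\ref{TWZth}, and give each new edge the weight of the pendant edge representing it. All edges of $C$ are then proper, as no vertex of $C$ has sent a new edge.

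The new edges still without weights are received in pieces of type (D). Give them weight $1$.

Let $vr$ be a new edge sent by $v$. Then $v$ has at most one other edge in $G_2$, and $r$ has at least one. The edge $vr$ is certainly proper if $v$ has no other edge or if $r$ has at least three others. By~(\ref{Degrees}) the latter holds when $v\in Y^*$, as then $r\in R_2$. It also holds when $r$ lies in a piece of type (D). In the remaining case, $v$ is the vertex $u\in S$ chosen in a component of type (C) or (D), and all edges at $r$ are already weighted. Then $vr$ is proper provided the other edge at $u$ avoids at most one forbidden weight.

It therefore suffices to weight each piece of type (C) or (D) so that its edges are proper in $G_2$, with the weight of its edge at $u$, if there is one, prescribed.

A piece of type (C), preceded by the new edge sent by $u$, is a path ending in a leaf of $G_2$. Its first two weights are given. We choose each later weight to differ from the one two places earlier, and this makes all edges of the piece proper.

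For a piece of type (D) we apply Lemma~\ref{Ear}, with $f(x)$ equal to the total weight of the new edges at $x$. Here $f(x_1)\leq 2$ because $x_1\notin R$, and the edge at $u$ is $x_0x_1$ or $x_2x_3$.

Hence both $G_1$ and $G_2$ are $\{1,2\}$-weight colourable. \qed

\section{Remarks}

By Theorem~\ref{Main}, a counterexample to Conjecture~\ref{Conj} must have a vertex of degree at most $5$. Together with the result on subcubic graphs from~\cite{8Authors}, the theorem confirms the conjecture for $d$-regular graphs with $d\notin\{4,5\}$.

The full strength of the assumption $\delta\geq 6$ was needed only to handle light roots; elsewhere $\delta\geq 5$ would do. Smaller degrees pose a more basic difficulty. A vertex of $R$ with at most two neighbours in each of $S$ and $Y$ has degree at most $2$ in $G_2$ whether it is placed in $R_1$ or in $R_2$, and we have not been able to repair all the odd multi-cacti passing through such vertices.

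\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Combinatorial Nullstellensatz, Combin. Probab. Comput. 8 (1999) 7--29.

\bibitem{AP} F. Ardila, A. Postnikov, Combinatorics and geometry of power ideals, Trans. Amer. Math. Soc. 362 (2010) 4357--4384.

\bibitem{BGN} T. Bartnicki, J. Grytczuk, S. Niwczyk, Weight choosability of graphs, J. Graph Theory 60 (2009) 242--256.

\bibitem{8Authors} O. Baudon, J. Bensmail, T. Davot, H. Hocquard, J. Przyby{\l}o, M. Senhaji, \'E. Sopena, M. Wo\'zniak, A general decomposition theory for the 1-2-3 Conjecture and locally irregular decompositions, Discrete Math. Theor. Comput. Sci. 21(1) (2019) \#2.

\bibitem{Cao} L. Cao, Total weight choosability of graphs: towards the 1-2-3-conjecture, J. Combin. Theory Ser. B 149 (2021) 109--146.

\bibitem{DengQiu} K. Deng, H. Qiu, Every graph is uniform-span $(2,2)$-choosable: beyond the 1-2 conjecture, arXiv:2506.14253.

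\bibitem{DudekWajc} A. Dudek, D. Wajc, On the complexity of vertex-coloring edge-weightings, Discrete Math. Theor. Comput. Sci. 13(3) (2011) 45--50.

\bibitem{HRX} O. Holtz, A. Ron, Z. Xu, Hierarchical zonotopal spaces, Trans. Amer. Math. Soc. 364 (2012) 745--766.

\bibitem{KLT} M. Karo\'nski, T. {\L}uczak, A. Thomason, Edge weights and vertex colours, J. Combin. Theory Ser. B 91 (2004) 151--157.

\bibitem{Keusch} R. Keusch, A solution to the 1-2-3 conjecture, J. Combin. Theory Ser. B 166 (2024) 183--202.

\bibitem{Koutsoutis} A. Koutsoutis, J. Koutsoutis, Weak and strong edge weightings of hypergraphs and the list 1-2-3 conjecture via Saxton's permanent conjecture, arXiv:2612.32632.

\bibitem{Lenz} M. Lenz, Hierarchical zonotopal power ideals, European J. Combin. 33 (2012) 1120--1141.

\bibitem{MS} P. Madarasi, M. Szeidemann, Proper edge-weightings of bipartite multigraphs, arXiv:2611.41853.

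\bibitem{Przybylo} J. Przyby{\l}o, On the Standard $(2,2)$-Conjecture, arXiv:1911.00867.

\bibitem{TWZ} C. Thomassen, Y. Wu, C.-Q. Zhang, The 3-flow conjecture, factors modulo $k$, and the 1-2-3-conjecture, J. Combin. Theory Ser. B 121 (2016) 308--325.

\bibitem{Zhu} X. Zhu, Every nice graph is $(1,5)$-choosable, J. Combin. Theory Ser. B 157 (2022) 524--551.

\end{thebibliography}

\end{document}
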